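\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Converse invariant trees and branchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An oriented graph is converse invariant if every tournament contains as
  many copies of it as of its converse. We prove the conjecture of Ai,
  Gutin, Lei, Yeo and Zhou in the case of branchings, which they proposed
  separately: the converse invariant branchings are the iterated
  bridge-mirrors of paths. We also show that a tree has a converse
  invariant orientation if and only if it has a self-converse one, and we
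  classify the converse invariant antidirected trees.
\end{abstract}

\section*{Introduction}

The converse $-D$ of an oriented graph $D$ is obtained by reversing all its
arcs. One says that $D$ is converse invariant if every tournament contains
the same number of copies of $D$ and of $-D$. This is obvious when $D$ is
self-converse, \textit{i.e.}\ isomorphic to $-D$. It also holds for
antidirected paths, by a theorem of Rosenfeld \cite{Ros}, and for all
oriented paths and cycles, by a theorem of El Sahili and Ghazo Hanna
\cite{EG}, who asked for a characterization. Further examples come from the
bridge-mirroring of Zhao and Zhou \cite{ZZ}, which takes two copies of a
graph and joins the two copies of one vertex by an arc.

For trees, Ai, Gutin, Lei, Yeo and Zhou \cite{AGLYZ} settled the case of
diameter at most three. They conjectured that every converse invariant tree
is self-converse or is obtained from a path by repeated bridge-mirroring,
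and they proposed the branchings as a special case. Afonso, Colucci and Naia
\cite{ACN} have since disproved the general conjecture and classified the
converse invariant trees of diameter four. As far as we know, nothing was
decided for branchings of larger diameter. We show that the conjecture holds
for all branchings (Theorem \ref{branchings}).

The proof relies on a result about arbitrary trees. It is shown in
\cite{AGLYZ} that paths are the only trees all of whose orientations are
converse invariant. We determine the trees having at least one such
orientation: they are those that have a self-converse orientation (Theorem
\ref{underlying}). This also gives the classification in the antidirected
case (Theorem \ref{antidirected}). We do not obtain a classification of all
converse invariant trees, and that problem remains open.

The first section contains the combinatorial lemmas. Next, we attach to an
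oriented tree a polynomial that encodes its number of embeddings in every
tournament. The expansion in signs behind it is that of \cite{ZZ}. We use
the rule that moving the root across an edge changes the sign, as in
Chapoton's description of the anticyclic action on forests \cite[\S
4.1]{Cha}. Trees that vanish under this rule are the superfluous trees of
numerical analysis \cite{SA}.

The third section deals with underlying trees and the fourth with
branchings.

We then show that, in even diameter, the polynomial determines the tree up
to the orientation of its longest paths. The technique, recovering an object
from a product of linear factors, is used in \cite[\S 3.3]{Cha}. A similar
use of unique factorization for rooted trees is made in \cite{HT}.

The last section gives two constructions of converse invariant trees, with
examples of arbitrarily large diameter.

\section{Combinatorics of supports}

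\subsection{Definitions}

Trees are finite and non-empty, and in this section they are not oriented.
The \textbf{branches} at a vertex $v$ are the components of the complement
of $v$, each rooted at the neighbour of $v$. The \textbf{sides} of an edge
are the two components left by deleting it.

The \textbf{centre} of a tree is the middle vertex or the middle edge of its
longest paths. When it is an edge, its sides, rooted at its ends, are the
\textbf{halves} of the tree. A tree is \textbf{symmetric} if its centre is
an edge and its halves are isomorphic. It then has even order. A tree is
\textbf{paired} if the branches at some vertex can be grouped into
isomorphic pairs. That vertex is then the centre.

A \textbf{support} of a tree $X$ is a subtree $F$ such that, at every vertex
$v$ of $F$, the branches disjoint from $F$ can be grouped into isomorphic
pairs. The rooted tree formed by $v$ and these branches is the
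\textbf{letter} of $v$. It has odd order. Isomorphisms and symmetries of
supports are required to preserve the letters.

A support $F$ is \textbf{reduced} if two branches at a vertex of $F$ that
both meet $F$ are never isomorphic. When $X$ is rooted, we require supports
to contain the root, and we consider only the branches pointing away from
the root.

\textbf{Remark}: this is a labelled version of the reduction by involutions
used for counting homomorphisms modulo $2$, see \cite{FJ}.

\subsection{Three lemmas}

\begin{lemma}\label{support}
  Let $X$ be a tree, rooted or not. Every support of $X$ contains a reduced
  support, and any two reduced supports are isomorphic. The reduced support
  of a symmetric tree is symmetric.
\end{lemma}

\begin{proof}
  If two isomorphic branches at a vertex of $F$ meet $F$, removing both from
  $F$ gives a smaller support. This proves the first claim.

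  Suppose that $X$ is rooted. Among the branches at the root, a reduced
  support meets exactly one of each isomorphism type of odd multiplicity,
  and no other. This determines the letter of the root, and uniqueness
  follows by induction.

  Suppose that $X$ is not rooted. Two isomorphic branches at a vertex are
  exchanged by an automorphism, so they do not meet the centre. Hence every
  support contains the centre. It remains to apply the rooted case to $X$
  rooted at its centre, or to the two halves.
\end{proof}

\begin{lemma}\label{cancel}
  Let $F$ be a reduced support of a rooted tree $X$. Let $L$ and $L'$ be the
  subtrees of descendants of two distinct non-root vertices of $F$. Then the
  rooted trees $X-L$ and $X-L'$ are not isomorphic.
\end{lemma}

\begin{proof}
  Suppose that they are. Then $|L|=|L'|$, so $L$ and $L'$ are disjoint. If
  they lie in the same branch at the root, cancel the other branches and
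  argue by induction. Otherwise they lie in distinct branches $Z$ and $Z'$.
  After cancellation, the multisets $\{Z-L,Z'\}$ and $\{Z,Z'-L'\}$ of rooted
  trees are equal, empty trees being omitted. This forces $Z\simeq Z'$, so
  $F$ is not reduced.
\end{proof}

In a tree of odd order, every edge has exactly one side of even order, its
\textbf{even side}. Two distinct edges are \textbf{partners} if their even
sides are isomorphic as unrooted trees.

\begin{lemma}\label{partner}
  Let $U$ be a tree of odd order and $F$ a reduced support of $U$. Assume
  that every edge of $F$ whose even side is not symmetric has a partner in
  $F$. Then $F$ is a single vertex, so $U$ is paired.
\end{lemma}

\begin{proof}
  The order of $F$ is odd. Suppose that it is at least $3$. For a leaf $v$
  of $F$, let $U_v$ be $U$ minus the letter of $v$. This is the even side of
  the edge of $F$ at $v$, and $F-v$ is a support of it.

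  \medskip
  1) \textit{If $U_v$ has the same diameter as $U$, then $U_v$ is
  symmetric.} Write $U_v=U-L$, and suppose that it is not symmetric. The
  even side of a partner also has the diameter of $U$. It is therefore of
  the form $U-L'$, and both $U-L$ and $U-L'$ have the same centre as $U$. If
  this centre is a vertex, we contradict Lemma \ref{cancel}.

  Otherwise let $A$ and $B$ be the halves of $U$, with $L\subset B$. An
  isomorphism $U-L\to U-L'$ exchanging the ends of the central edge would
  give $A\simeq B$ if $L'\subset A$, and $B-L\simeq A$ if $L'\subset B$.
  Both are excluded. So the isomorphism fixes these ends. Then
  $L'\subset B$ and $B-L\simeq B-L'$, which again contradicts Lemma
  \ref{cancel}.

  \medskip
  2) \textit{The tree $F$ has two or three leaves.} Call a leaf $v$ of $F$
  critical if its letter meets every longest path of $U$. A path meeting the
  letter of a leaf has an end in that letter, so there are at most two
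  critical leaves. If $v$ is not critical, then by 1) the centre of $U$ is
  an edge, and deleting the letter of $v$ from the larger half $B$ leaves a
  copy of the other half $A$. By Lemma \ref{cancel}, at most one leaf has
  this property.

  \medskip
  3) \textit{If $F-v$ is reduced and not symmetric, then $F-v\simeq F-v'$
  for another leaf $v'$.} Indeed, $U_v$ is not symmetric by Lemma
  \ref{support}. Let $X$ be the even side of a partner. The support
  $F\cap X$ of $X$ has at most $|F|-1$ vertices, and it contains a reduced
  support isomorphic to $F-v$. The claim follows.

  Note that a support which is a path of even order is always reduced: two
  branches at one of its vertices that both meet it have orders of different
  parities.

  \medskip
  4) Suppose that $F$ is a path, with letters $w_0,\dots,w_m$, where $m$ is
  even. This word is not a palindrome, since $F$ is reduced. So
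  $w_1\cdots w_m$ is equal neither to $w_0\cdots w_{m-1}$ nor to its
  reverse. By 3), both of these words are palindromes. Hence $w_i=w_{i+2}$
  for $0\leq i\leq m-2$, and $w_{m/2}=w_{m/2+1}$. All the letters are then
  equal, which is absurd.

  \medskip
  5) Suppose that $F$ has three leaves. By 2), there are critical leaves
  $v_A\in A$ and $v_B\in B$, and a third leaf $v\in B$ whose letter $Y$
  satisfies $B-Y\simeq A$. The tree $F\cap A$ is a path starting at the root
  of $A$. Let $a_1,\dots,a_k$ be its letters.

  Let $z$ be the vertex of degree $3$ of $F$, and let $Z$ and $Z'$ be the
  branches at $z$ containing $v$ and $v_B$. We cannot have $Z-Y\simeq Z'$,
  for some longest path would then avoid $Z'$. So $(F\cap B)-v$ is a reduced
  support of $B-Y\simeq A$, and is the path with letters $a_1,\dots,a_k$.
  Thus $z$ has letter $a_j$ for some $j<k$, and the three legs of $F$ at $z$
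  are
  \[
    (Y),\qquad (a_{j+1},\dots,a_k),\qquad
    (a_{j-1},\dots,a_1,a_1,\dots,a_k).
  \]
  Their lengths are $1$, $k-j$ and $k+j-1$. The first two differ, since $F$
  is reduced.

  A support with three legs is not symmetric. It is reduced unless two of
  its legs carry the same word. Indeed, if the three words differ, then at
  any vertex of a leg the reduced support of the branch containing $z$ is
  not a path.

  The legs of $F-v_A$ have lengths $1$, $k-j$ and $k+j-2$. So it is
  isomorphic neither to the path $F-v$ nor to $F-v_B$. By 3), its third leg
  carries the same word as one of the other two. This forces $j=1$.

  If $k=2$, then $F-v_B$ is the path $(Y,a_1,a_1,a_2)$. By 3), it is a
  palindrome or is isomorphic to $F-v=(a_2,a_1,a_1,a_2)$. In both cases
  $Y=a_2$, which is excluded.

  If $k\geq3$, the equality of legs in $F-v_A$ gives $a_1=\dots=a_k$. The
  legs of $F-v_B$ have lengths $1$, $k-2$ and $k$. By 3), this support is
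  not reduced, so $k=3$ and $Y=a_2$. All the letters of $F$ are now equal.
  The reduced support of $U_{v_A}$ has two vertices, with different letters,
  so $U_{v_A}$ is not symmetric. Comparing orders, a partner must be the
  edge at $v$ or at $v_B$. But $U_v$ is symmetric, and the reduced support
  of $U_{v_B}$ has four vertices. This is the final contradiction.
\end{proof}

\section{The polynomial of an oriented tree}

\subsection{Definition}

For each isomorphism class of non-symmetric trees $U$, take an indeterminate
$x_U$. Fix a reference orientation of $U$, in which the edges point away
from the centre and the central edge, if any, is directed arbitrarily. It is
preserved by all automorphisms of $U$. Let $\A$ be the polynomial ring over
$\mathbb{Q}$ in the $x_U$, and write $x$ for the variable of the one-vertex
tree.

Let $C$ be an orientation of a tree $U$. Put $[C]=0$ if $U$ is symmetric.
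Otherwise put $[C]=(-1)^j x_U$, where $j$ is the number of arcs of $C$
disagreeing with the reference orientation. Reversing one arc changes the
sign of $[C]$.

For an oriented tree $D$, define
\begin{equation}
  t_D=\sum_{R}\ \prod_{C}\,[C],
\end{equation}
where $R$ runs over the sets of arcs of $D$, and $C$ over the components of
$D-R$. The coefficient of $x^{|D|}$ is $1$, so $t_D\neq0$.

The \textbf{weight} of $x_U$ is the number of edges of $U$. Let
$f\mapsto\bar f$ be the involution that changes the sign of the monomials of
odd weight. Then $t_{-D}=\bar t_D$.

Two oriented trees of the same order are \textbf{equivalent} if they have
the same number of embeddings in every tournament. As $D$ and $-D$ have the
same automorphisms, $D$ is converse invariant if and only if it is
equivalent to $-D$.

\begin{proposition}\label{criterion}
  Two oriented trees $D$ and $D'$ of order $n$ are equivalent if and only if
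  $t_D=t_{D'}$. In particular, $D$ is converse invariant if and only if all
  the monomials of $t_D$ have even weight.
\end{proposition}

\begin{proof}
  Given a tournament, put $s(i,j)=1$ if $i\to j$, and $s(i,j)=-1$ if
  $j\to i$. For an oriented forest $H$, put
  \[
    N(H)=\sum_{\varphi}\ \prod_{a\to b}s(\varphi(a),\varphi(b)),
  \]
  where $\varphi$ runs over the injections from the vertices of $H$ to those
  of the tournament. Expanding the product of the factors $(1+s)/2$ shows
  that $D$ has $2^{1-n}\sum_R N(D-R)$ embeddings.

  Reversing an arc changes the sign of $N(H)$. If $H$ has a symmetric
  component, then $N(H)=0$: up to sign, we may assume that exchanging its
  halves reverses only the central arc. So the number of embeddings is
  $2^{1-n}\Lambda(t_D)$, where the linear map $\Lambda$ sends a monomial
  $\prod x_U$ to $N(H)$, and $H$ is the corresponding forest with its
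  reference orientation.

  For tournaments on $n$ vertices, this $N(H)$ is a multilinear polynomial
  in the independent signs $s(i,j)$, $i<j$. Its monomials correspond to the
  copies of the forest in the complete graph. Their coefficients are
  non-zero, because automorphisms preserve the reference orientation.
  Distinct forests on $n$ vertices give distinct monomials, so these
  functions $N(H)$ are linearly independent.
\end{proof}

\subsection{The rooted version}

Let $\R=\A[y_\rho]$, with one indeterminate for each isomorphism class of
unoriented rooted trees $\rho$. Let $e_\rho$ be the product of the $y_\sigma$
over the branches $\sigma$ at the root of $\rho$. The $e_\rho$ are the
monomial basis of $\R$ over $\A$.

Define $\A$-linear maps $S:\R\to\R$ and $\tr{\cdot}:\R\to\A$ by
$Se_\rho=y_\rho$ and $\tr{e_\rho}=[\rho]$, where $\rho$ is oriented away
from its root. Moving the root across an edge reverses one arc, so
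\begin{equation}\label{skew}
  \tr{f\,Sg}=-\tr{g\,Sf}.
\end{equation}
Write $y=S1$. Give $y_\rho$ the weight $|\rho|$, and extend the involution
accordingly. The map $S$ raises the weight by one.

For a rooted oriented tree $C$ with underlying rooted tree $\rho$, put
$e_C=(-1)^je_\rho$, where $j$ arcs point towards the root. For a rooted
oriented tree $X$, define $u_X\in\R$ by the same sum as $t_X$, with the
factor $[C]$ of the root component replaced by $e_C$. Then $\tr{u_X}=t_X$,
and
\begin{equation}\label{product}
  u_X=\prod_i\,(t_{X_i}+\varepsilon_i\,Su_{X_i}).
\end{equation}
Here the $X_i$ are the branches at the root, and $\varepsilon_i$ is $1$ or
$-1$ according as the arc to $X_i$ leaves or enters the root. Each factor
has degree one in the variables $y_\rho$.

\begin{lemma}\label{mirror}
  If $D$ is a bridge-mirror of $C$, then $t_D=t_C^2$. Hence $D$ is converse
  invariant if and only if $C$ is.
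\end{lemma}

\begin{proof}
  Root $C$ at the mirrored vertex. Then $t_D=t_C^2+\tr{u_C\,Su_C}$, and the
  last term vanishes by (\ref{skew}). If $t_C^2=\bar t_C^{\,2}$, then
  $t_C=\pm\bar t_C$, and the coefficient of $x^{|C|}$ fixes the sign.
\end{proof}

Write $(D,v)$ for the tree $D$ rooted at $v$.

\begin{lemma}\label{roots}
  If $D$ is converse invariant, then all the monomials of $\sum_v u_{(D,v)}$
  have even weight.
\end{lemma}

\begin{proof}
  There is a weight-preserving derivation $\partial:\A\to\R$ such that
  $\partial[C]=\sum_v e_{(C,v)}$ for every oriented tree $C$. Indeed, both
  sides change sign when an arc is reversed. If the underlying tree is
  symmetric, the terms of two opposite vertices cancel. The Leibniz rule
  gives $\partial t_D=\sum_v u_{(D,v)}$.
\end{proof}

\textbf{Remark}: set $x=1$, $y=\xi$, and all other variables to zero. Lemma
\ref{roots} then says that
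\begin{equation}
  P_D(\xi)=\sum_v(1+\xi)^{d^+(v)}(1-\xi)^{d^-(v)}
\end{equation}
is an even polynomial when $D$ is converse invariant. This is a theorem of
\cite{AGLYZ}.

\section{Underlying trees}

\subsection{Existence of a converse invariant orientation}

\begin{theorem}\label{underlying}
  For a tree $U$, the following are equivalent:
  \begin{enumerate}
  \item $U$ has a converse invariant orientation;
  \item $U$ is symmetric or paired;
  \item $U$ has a self-converse orientation.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $U$ is symmetric, orient one half arbitrarily, the other as its
  converse, and the central edge arbitrarily. If $U$ is paired, do the same
  in each pair of branches, including the edges joining them to the centre.
  So 2 implies 3. Clearly 3 implies 1.

  Let $D$ be a converse invariant orientation of $U$, of order $n$, and
  suppose that $U$ is not symmetric. The only term of $t_D$ with one factor
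  is $[D]\neq0$. Its weight is $n-1$, so $n$ is odd.

  The terms with two factors have odd weight $n-2$, so their sum is zero.
  Each edge contributes $\pm x_Ax_B$, where $A$ and $B$ are its sides,
  unless its even side is symmetric, in which case it contributes $0$. Hence
  each monomial $x_Ax_B$ comes from an even number of edges.

  Let $F$ be a reduced support of $U$. Exchanging the paired branches gives
  an involution of $U$ that fixes no edge outside $F$. So each monomial
  $x_Ax_B$ also comes from an even number of edges of $F$. By Lemma
  \ref{partner}, the tree $U$ is paired.
\end{proof}

\subsection{Leaves and antidirected trees}

\begin{lemma}\label{leaves}
  Let $D$ be a converse invariant tree whose underlying tree $U$ is neither
  symmetric nor a path. Then $D$ has two leaves at the same distance from
  the centre, one a source and the other a sink.
\end{lemma}

\begin{proof}
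  By Theorem \ref{underlying}, the order $n$ is odd and the centre is a
  vertex. The terms $x\,[D-\ell]$, for $\ell$ a leaf, have odd weight, so
  their sum is zero. The same holds for the sum over those leaves for which
  $U-\ell$ has the diameter of $U$. Such leaves exist, as $U$ is not a path.

  For such a leaf, $U-\ell$ has the same centre as $U$. Therefore
  $[D-\ell]=\eta\,\varepsilon_\ell\,x_{U-\ell}$, where $[D]=\eta\,x_U$, and
  $\varepsilon_\ell$ is $1$ for a sink and $-1$ for a source. So there are a
  sink $\ell$ and a source $\ell'$ with $U-\ell\simeq U-\ell'$, by an
  isomorphism fixing the centre. Counting the vertices at each distance from
  the centre concludes the proof.
\end{proof}

An oriented tree is \textbf{antidirected} if every vertex is a source or a
sink.

\begin{theorem}\label{antidirected}
  An antidirected tree is converse invariant if and only if it is a path or
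  is self-converse.
\end{theorem}

\begin{proof}
  Oriented paths are converse invariant, by \cite{EG} or Proposition
  \ref{chains} below. Conversely, let $D$ be antidirected, converse
  invariant and not a path. Two vertices at even distance are both sources
  or both sinks, so the underlying tree is symmetric by Lemma \ref{leaves}.
  Exchanging the halves exchanges sources and sinks, and gives $D\simeq-D$.
\end{proof}

\section{Branchings}

An \textbf{out-branching} is a rooted tree with all its arcs pointing away
from the root. An in-branching is the converse of an out-branching, so it is
enough to treat out-branchings. Bridge-mirroring an out-branching at its
root gives an out-branching, rooted at the tail of the new arc.

\begin{theorem}\label{branchings}
  An out-branching is converse invariant if and only if it is obtained, by
  zero or more bridge-mirrorings at the root, from an out-branching whose
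  underlying tree is a path.
\end{theorem}

\begin{proof}
  The condition is sufficient, by Lemma \ref{mirror} and the case of paths.
  Let $D$ be a converse invariant out-branching that is not a path. By Lemma
  \ref{mirror} and induction, it is enough to show that $D$ is a
  bridge-mirror at its root $r$.

  Let $d$ be the degree of $r$, and let $n_j$ be the number of other
  vertices of out-degree $j$. With $z=1+\xi$, we have
  \begin{equation}\label{PD}
    P_D=z^d+(2-z)\sum_j n_jz^j,
  \end{equation}
  and this is an even polynomial in $\xi$.

  \medskip
  1) \textit{The underlying tree is symmetric.} The equality
  $P_D(1)=P_D(-1)$ gives $n_0=2^{d-1}$. If $d\leq2$, then $D$ has only two
  leaves, so $d\geq3$. All the leaves are then sinks, and Lemma \ref{leaves}
  applies.

  Let $\sigma$ be an involution of the underlying tree exchanging the
  halves, and put $r^*=\sigma(r)$. This vertex has out-degree $d-1$.

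  \medskip
  2) \textit{All vertices other than $r$ and $r^*$ have degree less than
  $d$.} Let $J$ be the largest index with $n_J\neq0$. If $J\geq d$, then
  $P_D$ has degree $J+1$, so its coefficient of $\xi^J$ is zero. By
  (\ref{PD}), this gives
  \[
    n_{J-1}=\delta_{J,d}-(J-1)\,n_J<0,
  \]
  which is absurd. So $J=d-1$.

  The $1+n_{d-1}$ vertices of degree $d$ are matched in pairs by $\sigma$,
  so $n_{d-1}$ is odd. Suppose that $n_{d-1}\geq3$. Then $P_D$ has degree
  $d$, so $d\geq4$ and the coefficient of $\xi^{d-1}$ is zero. This gives
  \[
    n_{d-2}=d-(d-2)\,n_{d-1}\leq 6-2d<0,
  \]
  which is again absurd. Hence $n_{d-1}=1$.

  \medskip
  3) \textit{The vertices $r$ and $r^*$ are adjacent.} The path between them
  has odd length. Write it as
  \[
    r=v_0\to v_1\to\dots\to v_{2k+1}=r^*,
  \]
  and suppose that $k\geq1$. Let $a_i$ be the number of arcs at $v_i$ that
  are not on this path. All of them leave $v_i$, and $a_{2k+1}=d-1$.

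  Let $B$ be the branch at $r$ containing $r^*$, and let $C_1,\dots,C_{d-1}$
  be the other branches at $r$. The branches at $r^*$ are copies of the
  $C_i$, together with the branch $A$ containing $r$. By 2) and
  (\ref{product}), the part of $\sum_v u_{(D,v)}$ of degree $d$ in the
  variables $y_\rho$ is
  \begin{equation}
    \Phi=S(u_B-u_A)\prod_{i=1}^{d-1}Su_{C_i}.
  \end{equation}
  By Lemma \ref{roots}, all its terms have even weight. We set $x=1$ and
  compute its two lowest weights.

  Under $\sigma$, the rooted tree $A$ is $B$ with the $2k$ arcs
  $v_i\to v_{i+1}$, $1\leq i\leq2k$, reversed. So $u_B-u_A$ is twice the sum
  of the terms of $u_B$ that retain an odd number of these arcs. A component
  with a single arc contributes zero, unless it contains the root $v_1$. In
  weight $1$ we therefore get $2y$.

  In weight $2$, we retain one arc $v_i\to v_{i+1}$ and one arc off the
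  path, and the two must share a vertex. For $i=1$ this gives
  $a_1y^2+a_2\,Sy$. For $i\geq2$ it gives $(a_i-a_{i+1})\,p$, where
  $p=\tr{y^2}=-\tr{Sy}$ is, up to sign, the variable of the three-vertex
  path. Summing over $i$, the part of weight $2$ of $u_B-u_A$ is
  \[
    2Z,\qquad Z=a_1y^2+a_2\,Sy+(a_2-d+1)\,p.
  \]
  The numbers $a_2$ and $a_2-d+1$ are not both zero, so $Z\neq0$.

  On the other hand, $Su_{C_i}=y+c_i\,Sy+\cdots$, where $c_i$ is the
  out-degree of the root of $C_i$. With $c=\sum_i c_i$, the parts of $\Phi$
  of weights $d+1$ and $d+2$ are
  \[
    2y^{d-1}\,Sy\qquad\text{and}\qquad
    2y^{d-1}\,SZ+2c\,y^{d-2}(Sy)^2 .
  \]
  The monomial $y^{d-2}(Sy)^2$ does not occur in $y^{d-1}SZ$, so both parts
  are non-zero. One of them has odd weight, a contradiction.

  \medskip
  Thus $r\to r^*$ is the central arc. Its two sides are out-branchings on
  isomorphic rooted trees, so $D$ is a bridge-mirror at $r$.
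\end{proof}

\section{Reconstruction in even diameter}

In this section, $f\sim g$ means that $f$ and $g$ are proportional over the
field of fractions $K$ of $\A$. We use unique factorization in $K[y_\rho]$.

\begin{lemma}\label{rooted}
  Let $X$ and $X'$ be rooted oriented trees, and let $\varepsilon$ and
  $\varepsilon'$ be signs. If $u_X\sim u_{X'}$, then $X\simeq X'$. If
  $t_X+\varepsilon Su_X\sim t_{X'}+\varepsilon'Su_{X'}$, then $X\simeq X'$
  and $\varepsilon=\varepsilon'$.
\end{lemma}

\begin{proof}
  The first claim implies the second. Indeed, the linear parts give
  $u_X\sim u_{X'}$, so $X\simeq X'$, and then $t_X\neq0$ forces
  $\varepsilon=\varepsilon'$. Conversely, by (\ref{product}) and unique
  factorization, the second claim for the branches implies the first for
  $X$. We conclude by induction.
\end{proof}

Let $X$ be a rooted oriented tree of height $h\geq1$. Call a branch at the
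root \textbf{deep} if it has height $h-1$, and call $y_\rho$ deep if $\rho$
has height $h-1$. Let $\tau(X)$ be the part of $u_X$ of positive degree in
the deep variables, and $\lambda(X)$ its part of highest degree. For the
one-vertex tree, put $\tau=\lambda=1$. By (\ref{product}),
\begin{equation}\label{top}
  \lambda(X)=\prod_{X_i\text{ deep}}\varepsilon_i\,S\tau(X_i)
  \prod_{X_i\text{ not deep}}(t_{X_i}+\varepsilon_i\,Su_{X_i}).
\end{equation}

\begin{lemma}\label{deep}
  If $X$ and $X'$ have height $h$ and $\lambda(X)\sim\lambda(X')$, then, up
  to isomorphism, $X'$ is obtained from $X$ by reversing some arcs lying on
  paths of length $h$ from the root.
\end{lemma}

\begin{proof}
  We argue by induction on $h$, the case $h=0$ being clear. The factors in
  (\ref{top}) have degree one, and only those of the first product contain
  deep variables. By unique factorization and Lemma \ref{rooted}, the
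  non-deep branches of $X$ and $X'$ agree, together with their arcs to the
  root. The deep branches can be matched so that
  $\tau(X_i)\sim\tau(X_i')$. Then $\lambda(X_i)\sim\lambda(X'_i)$, and the
  induction hypothesis applies.
\end{proof}

\begin{theorem}\label{rigid}
  Let $D$ be an oriented tree of even diameter. Every tree equivalent to $D$
  is obtained, up to isomorphism, by reversing some arcs lying on longest
  paths of $D$.
\end{theorem}

\begin{proof}
  Let $2h\geq2$ be the diameter and $c$ the centre, and let $D'$ be
  equivalent to $D$. The terms with one factor give $[D']=[D]\neq0$, so $D$
  and $D'$ have the same underlying tree.

  Every subtree of diameter $2h$ has centre $c$. So each monomial of $t_D$
  contains at most one variable $x_U$ with $U$ of diameter $2h$. Keep the
  monomials containing one, and replace this variable by $e_\rho$, where
  $\rho$ is $U$ rooted at its centre. The result is the part of $u_{(D,c)}$
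  of degree at least two in the deep variables. There are at least two deep
  branches at $c$, so its part of highest degree is $\lambda(D,c)$.

  Hence $\lambda(D,c)=\lambda(D',c)$, and Lemma \ref{deep} applies. Every
  path of length $h$ from $c$ extends to a longest path.
\end{proof}

\textbf{Remark}: by Theorem \ref{underlying}, a converse invariant tree of
odd order has even diameter. Its converse is therefore obtained by reversing
only arcs on longest paths.

\section{Chains of blocks}

A \textbf{block} is an oriented tree $B$ with two vertices $a$ and $b$,
possibly equal, and an isomorphism $\sigma:B\to-B$ exchanging $a$ and $b$.
Take $r$ copies of a block, and join consecutive copies by \textbf{links},
each oriented arbitrarily. In a \textbf{straight chain}, the links are the
$b_ia_{i+1}$. In an \textbf{alternating chain}, they are $b_1b_2$, $a_2a_3$,
$b_3b_4$, and so on.

\begin{proposition}\label{chains}
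  All straight chains and all alternating chains are converse invariant.
\end{proposition}

\begin{proof}
  For an interval $I$ of consecutive copies, let $X_I$ be the sum of the
  terms of the polynomial of this subchain in which no link is deleted. The
  polynomial of the chain is a sum of products of the $X_I$. So it is enough
  to show that $\bar X_I=X_I$. Reversing a link only changes the sign of
  $X_I$, so we may orient the links as we wish.

  Suppose that the chain is straight, or that $|I|$ is odd. Orient the links
  from left to right. Reversing the order of the copies and applying
  $\sigma$ to each gives an isomorphism from the subchain to its converse,
  which maps links to links. Hence $\bar X_I=X_I$.

  Suppose that the chain is alternating and $|I|$ is even. Orient the other
  links away from the middle one. The subchain is then a bridge-mirror, and
  $X_I=\pm\tr{f\,Sf}$ for some $f\in\R$. This is zero by (\ref{skew}).
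\end{proof}

The one-vertex block gives the oriented paths. Next, take the block
$p\to a\to b\to q$, and its straight chain with three copies and links
$b_1\to a_2$ and $a_3\to b_2$. An isomorphism onto the converse would have to
reverse the path $b_1a_2b_2a_3$ of vertices of degree three, which the
directions of the links forbid. The two halves are not isomorphic as
oriented trees, since $a_2$ carries a source and $b_2$ a sink. So this
converse invariant tree, of diameter seven, is neither self-converse nor a
bridge-mirror.

We do not know whether every converse invariant tree is obtained from a
chain by repeated bridge-mirroring.

\end{document}
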